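# Exact transition lines between ferromagnetic and oscillating states close to the tricritical point of a nonreciprocal mean-field spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously which phase, ferromagnetic or oscillating, is selected close to the tricritical point of the nonreciprocal spin model of Guislain and Bertin. The results cover all the positive couplings for which their study found three phases to meet. They rest on a flux inequality that bounds the slope of the large deviation function directly from the master equation. For equal couplings, we show that the Landau function previously obtained by Hamiltonian averaging is incorrect, because the ferromagnetic states are overdamped. We obtain the correct function in closed form, and a discontinuous transition at $\mu_t\simeq1+[(T_c-T)/2]^{4/3}$. When the couplings differ by 2, a case left open, we prove that the transition is continuous and occurs at $\mu_t\simeq2+(T_c-T)^2/3$. In the remaining case, averaging is proved to be exact at leading order, including across the separatrix, and a universal constant locates the transition. In that case we also establish finite-size scaling. The system size at which the entropy production peaks diverges as $|\mu-\mu_t|^{-1}\ln|\mu-\mu_t|^{-1}$.

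## I. INTRODUCTION

Nonreciprocal interactions can make a large assembly of units oscillate, although none of them oscillates in isolation [1]. Mean-field spin models are among the simplest systems with this behavior [2–4]. For an infinite number of spins they obey low-dimensional differential equations. Oscillations may then appear through a Hopf bifurcation, or with an infinite period through a saddle-node bifurcation [4].

When a fixed point and a limit cycle are both stable, these equations do not tell which one is observed at long times. The selection is made by the large deviation function of the stationary distribution [5]. Without detailed balance, this function is usually computed numerically [6], or perturbatively following Graham and Tél [7].

Guislain and Bertin developed the perturbative approach into a nonequilibrium Landau theory [3], and applied it in Ref. [8] to the transition between ferromagnetic and oscillating states. They found it to be discontinuous, with the ferromagnetic points either inside the limit cycle (Type I) or outside (Type II). Their Landau function is obtained by averaging over the orbits of an effective Hamiltonian, and the transition lines by numerical integration. The expansion is formal and, as they point out, it breaks down at saddle points. They also observed a continuous transition for special couplings, which their method does not describe, and a peak of the entropy production as a function of system size, for whose position they had no prediction.

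In this paper, we derive the transition lines from the microscopic dynamics in all three cases. This confirms the averaging theory for Type I, replaces it for Type II, and settles the continuous case. The main tool is a large deviation version, for jump processes, of the flux balance used by Huang, Ji, Liu and Yi for Fokker–Planck equations [9]. We combine it with perturbed test functions [10].

Section II defines the model and summarizes the results, and Sec. III presents the method. The Type-I, Type-II and continuous transitions are treated in Secs. IV, V and VI. Section VII concludes, and two appendices contain the estimates needed for Type I.

## II. MODEL DESCRIPTION

### A. Definition of the model

The model [3,8] consists of $N$ spins and $N$ fields, all equal to $\pm1$, with respective averages $m$ and $h$. Each variable flips at rate $1/(1+e^{\beta\Delta E})$, where $\beta=1/T$. The energy is $E_s=-N(J_1m^2/2+J_2h^2/2+mh)$ for a spin flip, and $E_h=E_s+\mu Nmh$ for a field flip. We assume $J_1,J_2>0$.

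Set $z=(z_1,z_2)=(m,h)\in Q=[-1,1]^2$, and

$$\theta_1=\beta(J_1m+h),\qquad\theta_2=\beta[J_2h+(1-\mu)m].$$

The coordinate $z_k$ jumps by $2\sigma/N$, with $\sigma=\pm1$, at rate $Nw^N_{k\sigma}$, where

$$w^N_{k\sigma}=\tfrac14(1-\sigma z_k)\left[1+\sigma\tanh(\theta_k+\sigma\beta J_k/N)\right].\tag{1}$$

We write $w_{k\sigma}$ for the limit $N\to\infty$ of $w^N_{k\sigma}$, and $\mathcal L_N$ for the generator. The stationary distribution $P_N$ is unique, positive and symmetric under $z\mapsto-z$. Its averages satisfy $\langle\mathcal L_N\psi\rangle=0$ for every function $\psi$.

### B. Deterministic limit and definition of the phases

For $N\to\infty$ the dynamics becomes $dz/dt=b(z)$, with

$$b_k=-z_k+\tanh\theta_k,\qquad\nabla\cdot b=-2+\frac{\beta J_1}{\cosh^2\theta_1}+\frac{\beta J_2}{\cosh^2\theta_2}.\tag{2}$$

Following Ref. [3], $\dot m$ denotes the observable $b_1(z)$. Let $\mathcal A$ be the compact set of points whose orbit stays in $Q$ for all positive and negative times.

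Any weak limit $P_\infty$ of $P_N$ is invariant under the flow. It is therefore supported in $\mathcal A$. Since recurrent points of a planar flow are fixed or periodic, it is carried by fixed points and periodic orbits.

We call the system *ferromagnetic* if every $P_\infty$ is carried by nonzero fixed points. We call it *oscillating* if every $P_\infty$ gives zero mass to fixed points. The order parameter $\langle\dot m^2\rangle$ vanishes as $N\to\infty$ in the first case, and stays positive in the second.

### C. Close to the tricritical point

Define

$$T_c=\frac{J_1+J_2}{2},\quad\delta=\frac{J_1-J_2}{2},\quad\mu_c=1+\delta^2,\quad\varepsilon=\frac{T_c-T}{T_c},$$

and

$$v_1=\frac{\delta(1-\delta^2)}{3T_c},\qquad a_1=\frac{J_1+\delta^2J_2}{T_c}.\tag{3}$$

At the origin, the Jacobian of $b$ has trace $2\varepsilon/(1-\varepsilon)$ and determinant $(\mu-\mu_l)/T^2$, where $\mu_l=\mu_c-T_c^2\varepsilon^2$. The origin is thus a source when $\varepsilon>0$ and $\mu>\mu_l$.

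Reference [8] finds that the three phases meet at $(T_c,\mu_c)$ when $v_1\ge0$, which we assume throughout. This leaves three cases. In each of them we parametrize $\mu$ by a number $\lambda>0$, and prove that the system is ferromagnetic below a threshold in $\lambda$ and oscillating above it.

| Couplings | $\mu$ | Threshold as $\varepsilon\to0^+$ | Transition |
|---|---|---|---|
| $v_1>0$ | $\mu_c-2T_c^2v_1\varepsilon/(a_1\lambda)$ | $\lambda_{\rm I}$, Eq. (9) | discontinuous |
| $J_1=J_2$ | $1+\lambda(T_c-T)^{4/3}$ | $2^{-4/3}$ | discontinuous |
| $J_1-J_2=\pm2$ | $2+\lambda(T_c-T)^2$ | $1/3$ | continuous |

Below, $\lambda$ stays in a compact subset of $(0,\infty)$, and $C,c$ denote positive constants independent of $\varepsilon$ and $N$. Except in Sec. IV C and Appendix B, the limit $N\to\infty$ is taken first.

**Lemma 1.** *At $(T_c,\mu_c)$ one has $\mathcal A=\{0\}$. Consequently $\mathcal A$ shrinks to the origin as $(T,\mu)\to(T_c,\mu_c)$.*

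*Proof.* Let $r(u)=T_c(\operatorname{artanh}u-u)$, which is odd, increasing, and convex for $u\ge0$. Fixed points satisfy

$$r(m)=\delta m+h,\qquad r(h)=-\delta\,r(m).$$

Suppose $m>0$. If $0\le\delta\le1$, then $r(-h)=\delta r(m)\ge r(\delta m)$. Hence $-h\ge\delta m$, which contradicts $r(m)>0$. If $\delta\le-1$, then $h>|\delta|m$, so that $r(h)>|\delta|r(m)$, again a contradiction. By symmetry, the origin is the only fixed point.

At $T_c$ the divergence in Eq. (2) is negative almost everywhere, which excludes periodic orbits and homoclinic loops. The Poincaré–Bendixson theorem then gives $\mathcal A=\{0\}$. The second statement holds because limits of complete orbits in $Q$ are complete orbits. ∎

## III. BOUNDS ON THE LARGE DEVIATION FUNCTION

### A. Large deviation function

Since $Q$ is compact, every sequence $N\to\infty$ has a subsequence along which a large deviation principle $P_N\sim e^{-N\phi}$ holds, with $\phi\ge0$ lower semicontinuous [11]. All our estimates hold uniformly over the functions $\phi$ obtained in this way. The corresponding limits $P_\infty$ are supported in $\mathcal A\cap\{\phi=0\}$. In particular $\min_{\mathcal A}\phi=0$.

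The large deviation Hamiltonian is

$$\mathcal H(z,p)=\sum_{k,\sigma}w_{k\sigma}\left(e^{2\sigma p_k}-1\right)=b\cdot p+\sum_k(1-z_k\tanh\theta_k)\,p_k^2+O(|p|^3).\tag{4}$$

It satisfies $\mathcal H\ge b\cdot p+4w_{\min}|p|^2$, where $w_{\min}$ is the smallest of the four rates.

We use the standard lower bound for jump processes [5,12]. It states that the probability of following an interior path $\gamma$, from starting points approaching $\gamma(0)$, is at least $\exp[-N\int L\,dt-o(N)]$, where $L$ is the Legendre transform of $\mathcal H$. Together with stationarity, it gives, for $d\gamma/dt=b(\gamma)+u$,

$$\phi(\gamma(t))\le\phi(\gamma(0))+\int_0^t\frac{|u|^2}{16w_{\min}}\,dt'.\tag{5}$$

Applied to straight segments, Eq. (5) shows that $\phi$ is continuous in the interior of $Q$.

### B. Flux inequality

For a function $\xi\in C^1(Q)$, define

$$I_\xi(c)=\min_{\xi(z)=c}\phi(z),\qquad K(z,q)=\frac{\mathcal H(z,q\nabla\xi)}{q},\tag{6}$$

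with $K(z,0)=b\cdot\nabla\xi$. Since $\mathcal H$ is convex and vanishes at $p=0$, $K$ is nondecreasing in $q$.

**Lemma 2.** *Let $q$ be a real number. If $K(z,q)>0$ throughout the band $c_1<\xi(z)<c_2$, then $I_\xi(c)-qc$ is nonincreasing on $(c_1,c_2)$. If $K(z,q)<0$ throughout the band, it is nondecreasing.*

*Proof.* For $\Lambda\in C^1(\mathbb R)$, let $\psi(z)=\int_0^{\xi(z)}e^{N\Lambda(c)}dc$. Evaluating the increment of $\psi$ in each jump gives, uniformly as $N\to\infty$,

$$\mathcal L_N\psi=e^{N\Lambda(\xi)}\left[K(z,\Lambda'(\xi))+o(1)\right].$$

By Varadhan's lemma, the normalized measure $e^{N\Lambda(\xi)}P_N$ concentrates on the minimizers of $\phi-\Lambda(\xi)$. Because $\langle\mathcal L_N\psi\rangle=0$, the quantity $K(z,\Lambda'(\xi))$ cannot be positive at all these minimizers.

Assume $K(z,q)>0$ in the band. Suppose that $j(c)=I_\xi(c)-qc$ satisfies $j(a)<j(a')$ for some $c_1<a<a'<c_2$. By lower semicontinuity, $j>j(a)$ on a closed interval $B\subset(a,c_2)$ around $a'$.

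Take $\Lambda(c)=qc+\vartheta(c)$, with $\vartheta\le0$ smooth. The function $\vartheta$ equals $-M$ up to $(c_1+a)/2$, increases to $0$ at $a$, vanishes between $a$ and $B$, and returns to $-M$ within $B$, after which it is constant. For large $M$, all minimizers of $j-\vartheta$ lie in $(c_1,\min B)$. There $\Lambda'\ge q$, so $K(z,\Lambda')>0$, which is a contradiction.

The second statement follows by replacing $(\xi,q)$ with $(-\xi,-q)$. ∎

A first consequence is that **$\phi>0$ at a source**. Indeed, take for $\xi$ a positive quadratic form, centered at the source, that increases along the flow nearby. On each small annulus, $K(z,q)>0$ for some $q<0$. Hence $I_\xi$ is strictly decreasing for small $c>0$, and the claim follows from the continuity of $\phi$.

## IV. TYPE-I DISCONTINUOUS TRANSITION

### A. Large deviation function and transition line

Let $v_1>0$. In the coordinates $(m,\dot m)$, the flow reads $\ddot m=-V'(m)+g(m,\dot m)\dot m$. For $\mu-\mu_c=O(\varepsilon)$, the expansions of Ref. [8] simplify to

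$$\begin{aligned}V'(m)&=T^{-2}(\mu-\mu_l)m+v_1m^3+O(\varepsilon|m|^3+|m|^5),\\ g(m,\dot m)&=2\varepsilon-a_1m^2+O(\varepsilon^2+m^4+|m\dot m|+\dot m^2).\end{aligned}\tag{7}$$

We set $\mu=\mu_c-T_c^2v_1m_0^2$ with $m_0^2=2\varepsilon/(a_1\lambda)$, and introduce

$$x=\frac m{m_0},\quad y=\frac{\dot m}{\sqrt{v_1}\,m_0^2},\quad\tau=\sqrt{v_1}\,m_0t,\quad\eta=\frac{a_1m_0}{\sqrt{v_1}},\quad A=\frac{a_1v_1T_c^2}{\mu_c}.$$

With primes on $x$ and $y$ denoting $d/d\tau$, the flow becomes

$$x'=y,\qquad y'=-U_\varepsilon'(x)+\eta\,g_\varepsilon(x,y)\,y.\tag{8}$$

As $\varepsilon\to0$, one has $U_\varepsilon\to(x^2-1)^2/4$ and $g_\varepsilon\to\lambda-x^2$, with all derivatives, on compact sets. We write $H_\varepsilon=y^2/2+U_\varepsilon$, and $H$ for its limit. The separatrix is $H=1/4$.

Let $S(e)$ be the area of $\{H\le e\}$, and $R(e)$ the mean of $x^2$ over this region. By Green's formula, time averages along a Hamiltonian orbit satisfy $\overline{y^2}=S/S'$ and $\overline{x^2y^2}=R\,\overline{y^2}$.

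The following properties of $R$ are classical [13]. It is continuous, with $R(0)=1$, $R(1/4)=4/5$ and $R(\infty)=\infty$. It decreases strictly up to a point $e_*>1/4$, where $R(e_*)\approx0.752$, and $R'>0$ beyond $e_*$. We define

$$f_\lambda(e)=\int_0^e[R(e')-\lambda]\,de',\qquad\lambda_{\rm I}=\min_{e>0}\frac1e\int_0^eR(e')\,de'.\tag{9}$$

The derivative of $e^{-1}\int_0^eR$ has the sign of $eR-\int_0^eR$, whose own derivative is $eR'$. The minimum is therefore reached at a single point $e_t>e_*$, and $R(e_*)<\lambda_{\rm I}=R(e_t)<1$. For $\lambda>R(e_*)$, we denote by $e_\lambda>e_*$ the solution of $R(e_\lambda)=\lambda$.

**Theorem 1.** *As $\varepsilon\to0$, uniformly on compact sets of $(x,y)$,*

$$\frac{\phi}{Am_0^6}\longrightarrow f_\lambda(H)-\min f_\lambda.\tag{10}$$

*For fixed $\lambda\ne\lambda_{\rm I}$ and small enough $\varepsilon$, the system is ferromagnetic if $\lambda<\lambda_{\rm I}$ and oscillating if $\lambda>\lambda_{\rm I}$. In the latter case $\langle y^2\rangle\to S(e_\lambda)/S'(e_\lambda)$.*

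The order parameter thus jumps on the line

$$\mu_t=\mu_c-\frac{2T_c^2\,\delta(1-\delta^2)}{3(J_1+\delta^2J_2)}\,\frac{\varepsilon}{\lambda_{\rm I}}+o(\varepsilon).\tag{11}$$

The function (10) is the small-$\varepsilon$ limit of the averaged Landau function of Ref. [8]. The numerical value of $\mu_t$ reported there for $J_1=0.6$, $J_2=0.4$ and $\varepsilon=10^{-3}$ corresponds to $\lambda\approx0.83$.

### B. Proof of Theorem 1

Let $\Phi=\phi/(Am_0^6)$. Appendix A shows that $\mathcal A$ stays bounded in the variables $(x,y)$.

#### 1. Continuity across the separatrix

We first show that, on compact sets,

$$|\Phi(z)-\Phi(z')|\le C|H(z)-H(z')|+o(1).\tag{12}$$

By forcing the equation for $h$ alone, one can replace $g_\varepsilon$ in Eq. (8) by a constant $\kappa\in\{-1,0,1\}$. This requires a force $|u|\le Cm_0^4|y|$. By Eq. (5), $\Phi$ increases along the resulting path by at most $C\eta\int y^2d\tau$. For $\kappa=\pm1$ this bound equals $C|\Delta H_\varepsilon|$, however long the path takes. For $\kappa=0$ and at most one revolution, it is $O(\eta)$.

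Choose a regular level of $H_\varepsilon$ slightly above both points. By LaSalle's principle, the orbit of $z$ with $\kappa=1$ reaches this level, unless $z$ is a fixed point or lies on the stable manifold of the saddle. In the same way, the backward orbit of $z'$ with $\kappa=-1$ reaches it, apart from similar exceptions. Join the two arrival points along the level with $\kappa=0$. If the level has two components, we may first replace $z'$ by $-z'$, since $\phi$ is even.

This proves Eq. (12) for a dense set of pairs, and hence for all pairs because $\phi$ is continuous. Since $\Phi$ vanishes somewhere on $\mathcal A$, every sequence $\varepsilon\to0$ has a subsequence along which $\Phi$ converges locally uniformly to a function $f(H)$, with $f$ locally Lipschitz.

#### 2. Slope of the Landau function

Fix $e\notin\{0,1/4\}$ and $p>R(e)-\lambda$, and set $k=(\lambda-x^2+p)y^2$. Near the level $H=e$ there is a smooth solution $\chi$ of

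$$y\,\partial_x\chi-(x^3-x)\,\partial_y\chi=\bar k-k,$$

because the right-hand side has zero average on each orbit. Take $\xi=H_\varepsilon+\eta\chi$. We cut off $\chi$ away from this level, and extend $\xi$ to $Q$ without creating new values close to $e$.

In a narrow band around $\xi=e$,

$$b\cdot\nabla\xi=a_1m_0^2\left[(\lambda-x^2)y^2+\bar k-k+o(1)\right],\qquad|\nabla\xi|^2=\frac{\mu_c\,[y^2+o(1)]}{T_c^2v_1m_0^4}.$$

The second relation uses $\nabla\dot m=(\delta,1)/T_c+o(1)$. Equation (4) then gives

$$K(z,Am_0^6p)=a_1m_0^2\left[(\lambda-R+p)\,\overline{y^2}+o(1)\right]>0.$$

By Lemma 2, $f(e')-pe'$ is nonincreasing for $e'$ near $e$. The same argument shows that it is nondecreasing when $p<R(e)-\lambda$. Therefore $f'=R-\lambda$ away from $0$ and $1/4$. The continuity of $f$ and the condition $\min\phi=\min_{\mathcal A}\phi=0$ give Eq. (10).

#### 3. Identification of the phase

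For $\lambda<\lambda_{\rm I}$, the only minimizer of $f_\lambda$ is $e=0$. So $P_\infty$ is supported in small neighborhoods of $(x,y)=(\pm1,0)$. There the divergence of Eq. (8) is close to $\eta(\lambda-1)<0$, which excludes periodic orbits. The system is ferromagnetic.

For $\lambda>\lambda_{\rm I}$, the only minimizer is $e_\lambda$. So $P_\infty$ is supported near the orbit $H=e_\lambda$, where there is no fixed point, and the system is oscillating. As $\varepsilon\to0$, $P_\infty$ converges to the unique invariant measure of this Hamiltonian orbit, which gives the value of $\langle y^2\rangle$. ∎

### C. Finite-size scaling and entropy production

We now let $N$ and $\varepsilon$ vary together. Let $\Sigma$ be the stationary entropy production rate.

**Theorem 2.** *Let $\varepsilon\to0$ at fixed $\lambda$, with $NAm_0^6\to\nu\in(0,\infty)$. The law of $(x,y)$ converges to the density proportional to $e^{-\nu f_\lambda(H)}$, and*

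$$\frac{a_1T_c^2m_0^2}{\mu_c^2}\,\Sigma\longrightarrow\mathcal S(\nu)=\nu\,\frac{\int_0^\infty S\,e^{-\nu f_\lambda}de}{\int_0^\infty S'\,e^{-\nu f_\lambda}de}.\tag{13}$$

The proof is given in Appendix B. The limiting density has no prefactor depending on $H$, so it determines the relative weight of the two phases.

Let $\lambda$ approach $\lambda_{\rm I}$ from below. The oscillating state is then metastable, with

$$\Delta=f_\lambda(e_\lambda)\simeq e_t(\lambda_{\rm I}-\lambda).$$

Apply Laplace's method to Eq. (13). The endpoint $e=0$, where $f_\lambda$ has slope $1-\lambda>0$, contributes at order $\nu^{-1}$ to the denominator and $\nu^{-2}$ to the numerator. The nondegenerate minimum $e_\lambda$ contributes at order $\nu^{-1/2}e^{-\nu\Delta}$ to both. For $\nu\to\infty$ and $\Delta\to0$, it follows that

$$\mathcal S(\nu)=[Y+o(1)]\,\frac{\nu w}{1+w}+O(1),\qquad w=c\sqrt\nu\,e^{-\nu\Delta},$$

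with $Y=S(e_t)/S'(e_t)$.

Set $\nu_0=\ln(1/\Delta)/(2\Delta)$ and fix $0<a<1$. At $\nu=(1-a)\nu_0$ one has $w\to\infty$, so that $\mathcal S\simeq Y(1-a)\nu_0$. For smaller $\nu$, $\mathcal S$ does not exceed this value at leading order. For $\nu\ge(1+a)\nu_0$, the product $\nu w$ is decreasing and is $o(\nu_0)$. Since $a$ is arbitrary, the position and height of the maximum of $\mathcal S$ satisfy

$$\nu_\Sigma\simeq\frac{\ln(1/\Delta)}{2\Delta},\qquad\mathcal S(\nu_\Sigma)\simeq Y\nu_\Sigma.\tag{14}$$

The corresponding system size is $\nu_\Sigma/(Am_0^6)$. Equation (14) accounts for the approximate exponent $-1$ in $\mu_t-\mu$ found numerically in Ref. [8], and shows that it carries a logarithmic correction.

## V. TYPE-II DISCONTINUOUS TRANSITION

### A. Large deviation function and transition line

Let $J_1=J_2=J$ and $\mu=1+\lambda(T_c-T)^{4/3}$. In this section the rescaled variables are

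$$m=m_*x,\qquad h=\sqrt{3\varepsilon}\,y,\qquad m_*=\sqrt3\,J^{-1/3}\varepsilon^{1/6}.$$

Expanding Eq. (2) gives

$$b_1=\frac{\sqrt{3\varepsilon}}{J}\left[y-x^3+o(1)\right],\qquad b_2=\varepsilon\sqrt{3\varepsilon}\left[y-y^3-\lambda x+o(1)\right].\tag{15}$$

Both brackets converge in $C^1$ on compact sets. For bounded $y$, the second expansion is moreover uniform in $m\in[-1,1]$.

**Theorem 3.** *As $\varepsilon\to0$, uniformly for bounded $y$,*

$$\frac{1}{3\varepsilon^2}\min_m\phi(m,\sqrt{3\varepsilon}\,y)\longrightarrow W(y)-\min W,\qquad W(y)=\frac{y^4}{4}-\frac{y^2}{2}+\frac{3\lambda}{4}|y|^{4/3}.\tag{16}$$

*For fixed $\lambda\ne2^{-4/3}$ and small enough $\varepsilon$, the system is ferromagnetic if $\lambda<2^{-4/3}$ and oscillating if $\lambda>2^{-4/3}$. At the threshold, the limit of $\langle x^2\rangle$ jumps from $2^{-1/3}$ to $0$.*

The transition line is therefore

$$\mu_t=1+\left(\frac{T_c-T}{2}\right)^{4/3}[1+o(1)].\tag{17}$$

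### B. Proof of Theorem 3

#### 1. Size of the attractor

Let $\bar m$ and $\bar h$ be the maxima of $m$ and $h$ on the symmetric set $\mathcal A$. At the points where they are reached, $b_1$ and $b_2$ respectively vanish. Using $\operatorname{artanh}u\ge u+u^3/3$, we obtain

$$\bar m^3\le C(\varepsilon\bar m+\bar h),\qquad\bar h^3\le C(\varepsilon\bar h+\varepsilon^{4/3}\bar m).$$

These inequalities imply $\bar m=O(\varepsilon^{1/6})$ and $\bar h=O(\varepsilon^{1/2})$. So $\mathcal A$ is bounded in the variables $(x,y)$.

#### 2. Slope of the Landau function

We first apply Lemma 2 with $\xi=h$. For bounded $y$ and all $m$, one has $|b_2|\le C\varepsilon^{4/3}$. Hence $I_h$ has Lipschitz constant $O(\varepsilon^{4/3})$, and a shift of $h$ by $O(\varepsilon)$ changes $I_h$ by $o(\varepsilon^2)$.

To obtain the exact slope, we slightly tilt the lines of constant $h$. Fix $y_0$, let $x_0=y_0^{1/3}$ be its real cube root, and take $a>0$. Let $\vartheta$ be continuous, odd and nondecreasing, equal to $0$ on $[0,a]$ and to $1$ on $[2a,\infty)$. Define

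$$\xi=h-M\varepsilon\int_0^m\vartheta\!\left(\frac{m'}{m_*}-x_0\right)dm',\tag{18}$$

so that $|\xi-h|\le|M|\varepsilon$.

Consider a band $|\xi/\sqrt{3\varepsilon}-y_0|<r$, with $r$ small enough that $|y^{1/3}-x_0|<a/2$ within it. In this band,

$$-\operatorname{sgn}(x-x_0)\,b_1\ge c\sqrt\varepsilon\,|x-x_0|\qquad\text{for }|x-x_0|\ge a.\tag{19}$$

For bounded $x$, this follows from Eq. (15). For large $|x|$, it follows from $b_1=\tanh m-m+O(\sqrt\varepsilon)$ and $|m-\tanh m|\ge c|m|^3$.

For $q=\varepsilon\sqrt{3\varepsilon}\,p$, Eq. (4) gives

$$K(z,q)=b_2-M\varepsilon\,\vartheta\,b_1+q[1+o(1)].$$

Take $M>0$. By Eq. (19), the middle term is nonnegative. For large $M$, it also dominates the contribution $-\lambda(x-x_0)$ to $b_2$ wherever $|x-x_0|\ge2a$. Therefore, throughout the band,

$$\frac{K(z,q)}{\varepsilon\sqrt{3\varepsilon}}\ge y-y^3-\lambda x_0-2\lambda a+p+o(1).$$

If $p>W'(y_0)=y_0^3-y_0+\lambda x_0$, the right-hand side is positive for small $a$ and $r$. Lemma 2 then shows that $I_\xi(c)-qc$ is nonincreasing.

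This bound transfers to $I_h$. The Lipschitz estimate gives $I_h(c)\le I_\xi(c)+o(\varepsilon^2)$. Conversely, for each $c$ there is $c'$ with $|c'-c|\le|M|\varepsilon$ and $I_\xi(c')\le I_h(c)$. Writing $I(y)$ for the left-hand side of Eq. (16), we get

$$I(y_2)-I(y_1)\le p(y_2-y_1)+o(1)$$

for $y_1<y_2$ near $y_0$. With $M$ large and negative, the same argument gives the reverse inequality for any $p<W'(y_0)$.

Covering a compact interval by finitely many such neighborhoods, with $p$ arbitrarily close to $W'(y_0)$ in each, yields $I(y_2)-I(y_1)\to W(y_2)-W(y_1)$ uniformly. The additive constant is fixed by $\min_{\mathcal A}\phi=0$.

#### 3. Identification of the phase

With $u=|y|^{2/3}$,

$$W=\tfrac14u^2\,(u^4-2u+3\lambda).$$

The minimum of $u^4-2u$ is $-3\cdot2^{-4/3}$, reached at $u=2^{-1/3}$. For $\lambda>2^{-4/3}$, the only minimizer of $W$ is thus $y=0$. For $\lambda<2^{-4/3}$, the minimizers are $y=\pm u_\lambda^{3/2}$, where $u_\lambda$ is the largest root of $u-u^4=\lambda$.

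The support of $P_\infty$ is invariant and lies near these values of $y$. If $y$ stays near $y_0$ on a compact invariant set, then $x$ stays near $y_0^{1/3}$, because $b_1=0$ at the extrema of $x$. This gives $\langle x^2\rangle\to u_\lambda$ below the threshold, and $\langle x^2\rangle\to0$ above it.

Below the threshold, $\nabla\cdot b=-m_*^2[x^2+o(1)]$ is negative in the neighborhoods that carry $P_\infty$. They contain no periodic orbit, so the system is ferromagnetic.

Above the threshold, the origin is the only fixed point in its neighborhood, since it is a nondegenerate zero of the brackets in Eq. (15). It is a source, so $\phi(0)>0$ by Sec. III B. The system is therefore oscillating. ∎

### C. Comparison with Hamiltonian averaging

The ferromagnetic points exist up to $\lambda=\max(u-u^4)=3\cdot4^{-4/3}$. Denoting the corresponding line by $\mu_F$, we obtain

$$\frac{\mu_t-\mu_c}{\mu_F-\mu_c}\longrightarrow\frac{2^{4/3}}{3}\approx0.84,\tag{20}$$

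independently of $J$. The exponent $4/3$ agrees with Ref. [8], but the transition remains a finite relative distance away from $\mu_F$, whereas the two lines are found there to nearly coincide.

Averaging fails for the following reason. Around the ferromagnetic points, the damping $|g|\sim m_*^2\sim\varepsilon^{1/3}$ is small, but the frequency $\sqrt{V''}\sim\varepsilon^{2/3}$ is much smaller. The motion belongs to the overdamped regime of Kramers [14].

The sign of the error can be determined. The rescaled potential is $U(x)=\lambda x^2/2-x^4/4+x^{10}/10$. Along the curve $y=x^3$, Eq. (16) reads

$$dW=3x^2\,dU.$$

In the same units, the averaged formula of Ref. [8] reduces to $3\langle x^2\rangle_{\rm orb}\,dU$. Here $\langle x^2\rangle_{\rm orb}$ is the mean over the area enclosed by the Hamiltonian orbit with turning point $x$.

In the central well, $\langle x^2\rangle_{\rm orb}<x^2$. In a ferromagnetic well, with $x$ between the saddle and the minimum, $\langle x^2\rangle_{\rm orb}>x^2$. Averaging thus strictly underestimates the barrier around the oscillating state, and strictly overestimates the barrier around the ferromagnetic state. It predicts a ferromagnetic phase on a whole interval of $\lambda$ above $2^{-4/3}$, where the model in fact oscillates.

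## VI. CONTINUOUS TRANSITION FOR $J_2=J_1\pm2$

Let $\delta=\pm1$ and $\mu=2+\lambda(T_c-T)^2$, with $\lambda$ in a compact interval of $(0,\infty)$ containing $1/3$ in its interior.

**Theorem 4.** *For small enough $\varepsilon$, there is a threshold $\lambda_t(\varepsilon)=1/3+o(1)$ with the following properties. For $\lambda\le\lambda_t$, the flow has no periodic orbit and the system is ferromagnetic. For $\lambda>\lambda_t$, the origin is the only fixed point and the system is oscillating. As $\lambda$ decreases to $\lambda_t$, the periods of all periodic orbits diverge and $\limsup_N\langle\dot m^2\rangle\to0$.*

### A. Rescaled dynamics

Set $d=h+\delta m$ and $B(m,d)=-m+\tanh[\beta(T_cm+d)]$. The flow is exactly

$$\dot m=B(m,d),\qquad\dot d=\delta\left[B(m,d)-B\big(m-\delta d,\;d+\delta(\mu-2)m\big)\right].$$

With $m=\sqrt\varepsilon\,x$, $d=T_c\varepsilon^{3/2}y$ and $\tau=\varepsilon t$, it converges smoothly on compact sets to

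$$x'=F(x)+y,\qquad y'=(1-x^2)y-\lambda x,\qquad F(x)=x-\frac{x^3}{3}.\tag{21}$$

Equivalently,

$$x''=2(1-x^2)x'-\Gamma_\lambda(x),\qquad\Gamma_\lambda(x)=\frac x3(x^2-2)^2+\left(\lambda-\frac13\right)x.\tag{22}$$

The set $\mathcal A$ is bounded in these variables. To see this, let $\ell$ be the maximum of $|m|+|d|^{1/3}$ on $\mathcal A$, which tends to zero by Lemma 1. If $\ell/\sqrt\varepsilon$ were unbounded, rescaling with $\ell^2$ in place of $\varepsilon$ would produce a nonzero bounded complete orbit of

$$x''=-2x^2x'-x^5/3.$$

No such orbit exists. The energy $x'^2/2+x^6/18$ is nonincreasing, and LaSalle's principle forces it to vanish as $\tau\to-\infty$.

The nonzero fixed points of Eq. (21) satisfy $x^2=2\pm\sqrt{1-3\lambda}$. They disappear in a nondegenerate fold at $\lambda=1/3$. This fold persists for small $\varepsilon$ and defines $\lambda_t(\varepsilon)$.

### B. Absence of coexistence

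Let $\lambda\le\lambda_t$, and let $(x_+,y_+)$ be the fixed point with the largest $x$. In the limit $\varepsilon\to0$,

$$\sqrt2\le x_+<\sqrt3,\qquad y_+=-\frac{\lambda x_+}{x_+^2-1}.$$

We first show that periodic orbits are confined to $|x|\le x_+$. For $x\ge x_+$, Eq. (21) gives $\partial_yx'>0$ and $\partial_xx'<0$. On the half-line $y=y_+$, $x\ge x_+$, it gives $\partial_xy'>\lambda$. These strict inequalities persist for small $\varepsilon$ in a fixed box containing $\mathcal A$.

It follows that orbits in $\mathcal A$ cannot leave the quadrant $x\ge x_+$, $y\ge y_+$, and that this quadrant contains every point of the box with $x>x_+$ and $x'=0$. A periodic orbit reaching $x>x_+$ would therefore lie entirely in the quadrant. This is impossible, because the divergence $2(1-x^2)+o(1)$ is negative there. By symmetry, all periodic orbits lie in $|x|\le x_+$.

Now suppose that periodic orbits exist along a sequence $\varepsilon\to0$. By Bendixson's criterion, each of them contains a point with $|x|=1+o(1)$. Using the symmetry, we may choose this point with $x=-1+o(1)$ and $x'\ge0$. In the limit we obtain a solution of Eq. (22), with $0<\lambda\le1/3$, that starts at $x=-1$ with velocity $v\ge0$ and remains in $|x|<\sqrt3$.

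On $[-1,0)$ one has $\Gamma_\lambda<0$. So $v$ becomes positive, and $dv/dx\ge2(1-x^2)$. The solution reaches $x=0$ with $v\ge4/3$.

For $0\le x\le\sqrt3$, put $\zeta=v-2F(x)$. Then $\zeta\le v$ and $d\zeta/dx=-\Gamma_\lambda/v$. As long as $\zeta>0$, this gives $\zeta\,d\zeta/dx\ge-\Gamma_{1/3}$, and therefore

$$\zeta^2\ge\frac{16}{9}-2\int_0^{\sqrt3}\Gamma_{1/3}(x)\,dx=\frac79.$$

The solution thus reaches $x=\sqrt3$, a contradiction. There is no periodic orbit for $\lambda\le\lambda_t$.

The origin is a source and carries no mass, so both phases are as stated in Theorem 4. As $\lambda$ decreases to $\lambda_t$, the measures $P_\infty$ accumulate on invariant measures of the flow at $\lambda_t$. These are carried by fixed points, so $\langle\dot m^2\rangle\to0$.

Finally, for $\lambda>\lambda_t$ every periodic orbit surrounds the origin and stays a finite distance from it. Orbits with bounded periods would converge to a periodic orbit at $\lambda_t$. Hence the periods diverge. ∎

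## VII. CONCLUSION

We have located the transition between ferromagnetic and oscillating phases close to the tricritical point, starting from the spin dynamics, for all positive couplings with $v_1\ge0$. The three cases correspond to three damping regimes. For $v_1>0$ the damping is weak and Hamiltonian averaging is asymptotically exact. For $J_1=J_2$ it is strong, and the Landau function is the nonanalytic potential (16). For $|J_1-J_2|=2$, damping and frequency are comparable, and the phases do not coexist.

In the two discontinuous cases, the results determine $\mu_t-\mu_c$ to leading order, and do not resolve a window of vanishing relative width around it. The couplings with $v_1<0$ are not covered. Since Lemma 2 involves no small parameter, optimizing the coordinate $\xi$ may provide rigorous bounds on the transition line far from the tricritical point.

## APPENDIX A: A PRIORI BOUNDS FOR TYPE I

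Let $\rho=(m^4+\dot m^2)^{1/4}$, which vanishes only at the origin. We prove that

$$\max_{\mathcal A}\rho\le C\sqrt\varepsilon,\qquad\langle\rho^6\rangle\le C\left(\varepsilon^3+N^{-1}\right).\tag{A1}$$

Let overbars denote time averages for the Hamiltonian $H_0=\dot m^2/2+v_1m^4/4$. Let $\chi_0$ be the solution, with zero average on each orbit, of

$$\dot m\,\partial_m\chi_0-v_1m^3\,\partial_{\dot m}\chi_0=a_1\left(m^2\dot m^2-\overline{m^2\dot m^2}\right).$$

It is smooth away from the origin, and homogeneous of degree 5 under $(m,\dot m)\mapsto(\ell m,\ell^2\dot m)$. It is therefore of class $C^2$. By homogeneity, $\overline{m^2\dot m^2}\ge c\rho^6$.

Set $\mathcal E=\dot m^2/2+V(m)+\chi_0$, with $V(0)=0$. On a fixed small neighborhood $\rho\le\rho_0$, Eq. (7) gives $\mathcal E=H_0+O(\varepsilon\rho^2+\rho^5)$ and

$$b\cdot\nabla\mathcal E=-a_1\overline{m^2\dot m^2}+O(\varepsilon\rho^4+\rho^7)\le-c\rho^6+C\varepsilon^3.\tag{A2}$$

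By Lemma 1, $\mathcal A$ lies in this neighborhood. At a maximum of $\mathcal E$ on $\mathcal A$, the left-hand side of Eq. (A2) vanishes, so $\rho\le C\sqrt\varepsilon$ at that point. Hence $\mathcal E\le C\varepsilon^2$ on $\mathcal A$, which gives the first bound.

At $(T_c,\mu_c)$ the origin is globally asymptotically stable, by Lemma 1. It therefore admits a smooth Lyapunov function that decreases strictly away from the origin [15]. Flattening this function near the origin gives a smooth $\psi$ such that, for all nearby parameters,

$$b\cdot\nabla\psi\le-c\,\mathbf 1_{\rho\ge\rho_0/2}.$$

Since $\mathcal L_N\psi=b\cdot\nabla\psi+O(1/N)$, stationarity yields $P_N(\rho\ge\rho_0/2)\le C/N$. Now apply stationarity to $\mathcal E$, multiplied by a cutoff equal to $1$ for $\rho\le\rho_0/2$ and to $0$ for $\rho\ge\rho_0$. Equation (A2) then gives the second bound.

## APPENDIX B: PROOF OF THEOREM 2

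Here $N^{-1}$ is of order $\varepsilon^3$. By Eq. (A1), the laws of $(x,y)$ are tight and $y^2$ is uniformly integrable. Let $P$ be a limit point.

### 1. Density away from the separatrix

For smooth compactly supported $\psi(x,y)$,

$$\mathcal L_N\psi=\sqrt{v_1}\,m_0\left[y\,\partial_x\psi-(x^3-x)\,\partial_y\psi+o(1)\right].$$

So $P$ is invariant under the Hamiltonian flow. It is also symmetric under $(x,y)\mapsto(-x,-y)$.

Next let $G$ be smooth, with $G'$ compactly supported in $(0,1/4)$ or in $(1/4,\infty)$. A Taylor expansion of the jumps gives

$$\mathcal L_NG(H_\varepsilon)=a_1m_0^2\left[(\lambda-x^2)y^2G'+\nu^{-1}(G'+y^2G'')+o(1)\right].$$

Write the law of $H$ on these intervals as $\varpi(e)S'(e)\,de$, where $\varpi$ is a priori a distribution. Averaging over orbits, we obtain

$$\int\varpi\left[(\lambda-R)\,SG'+\nu^{-1}(SG')'\right]de=0.$$

Since $SG'$ is an arbitrary test function, $\varpi'=\nu(\lambda-R)\varpi$. Thus $P$ has density $c_{\rm in}e^{-\nu f_\lambda(H)}$ in the wells and $c_{\rm out}e^{-\nu f_\lambda(H)}$ outside. It may still have mass on the separatrix or at the two centers.

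### 2. Matching at the separatrix

For diffusions, the matching is provided by the gluing conditions of averaging theory [5,16]. We derive it here from an entropy bound, in the spirit of Ref. [17].

Let $z^{k\sigma}$ be the state reached from $z$ in the jump $(k,\sigma)$. Insert the inequality $\ln t\le t-1-(\sqrt t-1)^2$ into $\langle\mathcal L_N\ln P_N\rangle=0$. This gives

$$N\sum_{z,k,\sigma}w^N_{k\sigma}(z)\left[\sqrt{P_N(z^{k\sigma})}-\sqrt{P_N(z)}\right]^2\le N\sum_{z,k,\sigma}w^N_{k\sigma}(z)\left[P_N(z^{k\sigma})-P_N(z)\right].$$

Shift the summation variable in the first term on the right, and add the missing boundary terms, which are nonnegative by Eq. (1). The right-hand side is then at most $-\langle\nabla\cdot b\rangle+O(1/N)$. Since $|\nabla\cdot b|\le C(\varepsilon+\rho^2)$, Eq. (A1) bounds it by $C\varepsilon$.

A field flip leaves $x$ unchanged and shifts $y$ by an amount of order $(N\varepsilon)^{-1}$, which is also the order of $\sqrt{\varepsilon/N}$. Summation by parts and the Cauchy–Schwarz inequality therefore give, in the limit,

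$$\left|\int\partial_y\psi\,dP\right|\le C\left(\int\psi^2\,dP\right)^{1/2}$$

for all smooth compactly supported $\psi$. Hence $\partial_yP=\omega P$ for some $\omega\in L^2(P)$.

For almost every $x$ under $P$, the conditional law of $y$ then has a finite measure as its derivative, and so has a density. This derivative is in turn absolutely continuous, so the density is continuous. It follows that $P$ has no mass on the separatrix or at the centers, and that $c_{\rm in}=c_{\rm out}$. This identifies $P$.

### 3. Entropy production

In the stationary state, $\Sigma$ is $-\beta$ times the mean rate of change of $E_s$ in spin flips plus that of $E_h$ in field flips. Using $\langle\mathcal L_NE_s\rangle=\langle\mathcal L_N(mh)\rangle=0$, we obtain the exact relation

$$\Sigma=-\beta\mu N\langle m\,\mathcal L_Nh\rangle=\beta\mu N\langle h\,\mathcal L_Nm\rangle.$$

Let $h_0(m)$ be smooth on $[-1,1]$ and equal to $T\operatorname{artanh}m-J_1m$ near $m=0$. Stationarity applied to a primitive of $h_0$ gives $\langle h_0\dot m\rangle=O(1/N)$. Moreover,

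$$\mathcal L_Nm=\dot m+O(1/N),\qquad\beta(h-h_0)\dot m=\dot m^2+O(\rho^6).$$

By Eq. (A1), $\Sigma=\mu N\langle\dot m^2\rangle+O(1)$. Inserting the limiting density and $\overline{y^2}=S/S'$ gives Eq. (13). ∎

## REFERENCES

[1] M. Fruchart and V. Vitelli, *Nonreciprocal many-body physics*, arXiv:2602.11111.

[2] F. Collet, M. Formentin, and D. Tovazzi, Phys. Rev. E **94**, 042139 (2016).

[3] L. Guislain and E. Bertin, Phys. Rev. Lett. **130**, 207102 (2023).

[4] Y. Avni, M. Fruchart, D. Martin, D. Seara, and V. Vitelli, *Dynamical phase transitions in the nonreciprocal Ising model*, arXiv:2409.07481.

[5] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012), Chaps. 5, 6 and 8.

[6] R. Zakine and E. Vanden-Eijnden, Phys. Rev. X **13**, 041044 (2023).

[7] R. Graham and T. Tél, Phys. Rev. A **35**, 1328 (1987).

[8] L. Guislain and E. Bertin, *Discontinuous phase transition from ferromagnetic to oscillating states in a nonequilibrium mean-field spin model*, arXiv:2310.13488.

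[9] W. Huang, M. Ji, Z. Liu, and Y. Yi, *Integral identity and measure estimates for stationary Fokker–Planck equations*, arXiv:1401.7707.

[10] L. C. Evans, Proc. R. Soc. Edinburgh A **111**, 359 (1989); J. Feng and T. G. Kurtz, *Large Deviations for Stochastic Processes* (AMS, 2006).

[11] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Chap. 4.

[12] A. Shwartz and A. Weiss, *Large Deviations for Performance Analysis* (Chapman & Hall, 1995), Chap. 5.

[13] J. Carr, *Applications of Centre Manifold Theory* (Springer, 1981), Chap. 4; S.-N. Chow, C. Li, and D. Wang, *Normal Forms and Bifurcation of Planar Vector Fields* (Cambridge University Press, 1994), Chap. 4.

[14] H. A. Kramers, Physica **7**, 284 (1940).

[15] F. W. Wilson, Trans. Am. Math. Soc. **139**, 413 (1969).

[16] M. Freidlin and M. Weber, Ann. Probab. **26**, 925 (1998).

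[17] M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).
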